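# A Chambers identity for irrational flux, and a short proof of the Cantor spectrum of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Han and Jitomirskaya proved that the quantum graph model of graphene with irrational magnetic flux has a Cantor set of measure zero as its continuous spectrum. We give a short elementary proof of their main theorem in full, with the Hausdorff dimension bound $1/2$ at every irrational flux. The new ingredient is an explicit identity that extends Chambers' relation from rational to arbitrary flux. It confines the spectrum of the underlying lattice operator to a small neighbourhood of the eigenvalues of a single finite Hermitian matrix.

## 1. Introduction

### The model and the theorem

Let $V\in L^2(0,1)$ be real, with $V(x)=V(1-x)$. The operator of [BHJ] acts as $(-i\,d/dx-A_e)^2+V$ on each edge $e$ of the hexagonal lattice. It has continuity and magnetic Kirchhoff conditions at the vertices, and flux $\Phi$ through every hexagon. Put
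$$\alpha=\Phi/2\pi,\qquad \omega=e^{i\Phi}.$$

Multiplication by $\exp(-i\int_0^xA_e)$ moves the field into phases in the vertex conditions. Since the hexagons generate all cycles, the flux determines these phases up to a gauge transformation. We may therefore use the following form of the operator.

On $\mathcal K=\ell^2(\mathbb Z^2)$ define unitaries
$$U_0=I,\qquad (U_1g)(m,n)=g(m-1,n),\qquad (U_2g)(m,n)=\omega^m g(m,n-1).$$
They satisfy $U_2U_1=\omega U_1U_2$. A function on the graph is a triple $u=(u_0,u_1,u_2)\in L^2((0,1);\mathcal K)^3$, with one component for each edge direction. The self-adjoint operator $H$ acts by $\tau u=-u''+Vu$. Its domain consists of the triples of Sobolev class $\mathcal H^2$ such that
$$u_j(0)=g,\quad u_j(1)=U_j\tilde g\quad(j=0,1,2)\quad\text{for some }g,\tilde g\in\mathcal K,\tag{1}$$
$$\sum_j u_j'(0)=0,\qquad \sum_j U_j^*u_j'(1)=0.\tag{2}$$

Let $D$ be the set of Dirichlet eigenvalues of $\tau$ on $(0,1)$. A *Cantor set* is a nonempty closed nowhere dense set without isolated points.

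**Theorem 1.** *For every such $V$ and every $\Phi\in\mathbb R$:*

1. $\sigma(H)=\sigma_{\rm ess}(H)$.
2. *The set of eigenvalues $\sigma_p(H)$ equals $D$, and each eigenvalue has infinite multiplicity.*
3. *$\sigma_{\rm cont}(H)$ is a Cantor set of Lebesgue measure zero if $\alpha\notin\mathbb Q$, and a countable union of disjoint intervals if $\alpha\in\mathbb Q$.*
4. *$\sigma_p(H)\cap\sigma_{\rm cont}(H)=\emptyset$ if $\alpha\notin\mathbb Z$.*
5. *$\dim_H\sigma(H)\le 1/2$ for every irrational $\alpha$.*

The difficulty lies in the size of the spectrum of the lattice operator
$$h=MM^*-3,\qquad M=U_0+U_1+U_2.$$

**Theorem 2.** *Let $\alpha$ be irrational. There are a constant $C$ and infinitely many integers $q$ such that $\sigma(h)$ is covered by at most $q$ intervals of total length at most $C(\log q)^4/q$. Consequently $\dim_H\sigma(h)\le1/2$.*

### Previous proofs

Theorem 1, with item 5 for generic $\Phi$, is due to Becker, Han and Jitomirskaya [BHJ, Theorem 1]. They decompose $h$ into singular quasiperiodic Jacobi matrices depending on a phase. Their proof of zero measure uses Avila's global theory, its extension to singular cocycles, and Kotani theory. Item 5 needs a second argument, modelled on Last [La], which combines Chambers' formula, Lidskii's inequalities and Hölder continuity of the spectrum in the flux.

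The simplest proofs we know of are those of Becker, Jitomirskaya and Krasovsky [BJK1], who provide two routes.

* They prove that the measure of the spectrum of a singular Jacobi family is the limit of the measures for its rational approximants. Together with the rational bandwidth bound of [BHJ], this gives zero measure.
* They prove item 5 for every irrational flux [BJK1, Theorem 9.1]. The Jacobi matrix is cut at continued-fraction return times into blocks of two lengths. A boundary-resolvent lemma compares its spectrum with those of all perturbed blocks. An approximate Lax pair and trace-norm eigenvalue estimates then control the dependence of the blocks on the phase. This method is developed further in [BJK2].

### What is new

The new contributions are the identity of Lemma 3 and the proof of Theorem 2 based on it. We apply the identity twice. On $\ell^2(\mathbb Z^2)$ it bounds a polynomial on $\sigma(h)$, by the triangle inequality. On sequences it expresses that polynomial through a solution of a three-term recursion. What remains is to diagonalize one Hermitian matrix and to estimate two products of sines.

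The proof has no phase parameter, so it needs neither a decomposition into blocks nor a Lax pair. It also uses no Lyapunov exponents, rational bandwidth bounds, continuity of spectra in the flux, or eigenvalue perturbation inequalities. Apart from basic spectral theory, the only result quoted is the band structure of Hill's equation, stated in Section 5.

The covers in [BJK1] are sharper than ours: they have no logarithmic factor and exist at every continued-fraction scale. This makes no difference to Theorem 1.

Several ideas are borrowed. The use of a vanishing hopping coefficient comes from [BHJ, BJK1], and the passage from covers to dimension from [La]. The form of Lemma 3 was suggested by operator-ordering formulas in the Heisenberg algebra [BMP, Ko]. The estimates of Section 4 are of a known kind [Lu, AB], and the reduction in Section 5 is standard [BGP, KP]. We prove both in the form we need.

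## 2. The identity

Write
$$f_n(x)=\prod_{l=0}^{n-1}(1+\omega^lx)=\sum_{k=0}^n\gamma_kx^k,$$
suppressing the dependence of $\gamma_k$ on $n$. Note that $|\gamma_0|=|\gamma_n|=1$. Define polynomials by $P_0=1$, $P_1(E)=E+1+\omega^{-1}$ and
$$P_{n+1}(E)=(\omega^nE+1+\omega^{-1})P_n(E)-\omega^{-1}(1-\omega^n)^3P_{n-1}(E).\tag{3}$$

**Lemma 3.** *Let $a,b,c$ be linear operators on a complex vector space such that*
$$abc=1,\qquad ba=\omega ab,\qquad cb=\omega bc,\qquad ac=\omega ca.\tag{4}$$
*Put $\mathsf h=a+b+c+ab+bc+ca$. Then for every $n\ge0$,*
$$P_n(\mathsf h)=\sum_{i,j,k=0}^n\gamma_i\gamma_j\gamma_k\,\omega^{-ik}a^ib^jc^k.\tag{5}$$

If $\omega$ is a primitive $n$-th root of unity, the right side is $(1-(-a)^n)(1-(-b)^n)(1-(-c)^n)$. In that case (5) is an operator form of Chambers' relation [Ch, HKR].

*Proof.* Define a linear map $W$ from commutative polynomials to operators by
$$W(x^iy^jz^k)=\omega^{-ik}a^ib^jc^k.$$
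The right side of (5) is $T_n=W(f_n(x)f_n(y)f_n(z))$. Clearly $T_0=1$ and $T_1=\mathsf h+1+\omega^{-1}$. It remains to show that $T_n$ satisfies (3).

Checking on monomials with (4), we find
$$aW(F)=W\big(xF(x,y,\omega z)\big),\quad bW(F)=W\big(yF(\omega x,y,z)\big),\quad cW(F)=W\big(zF(x,\omega y,z)\big).$$
These rules are invariant under the simultaneous cyclic permutations $a\to b\to c\to a$ and $x\to y\to z\to x$. Composing them gives
$$abW(F)=W\big(xyF(\omega x,y,\omega z)\big),\qquad W(F)=abcW(F)=\omega W\big(xyzF(\omega x,\omega y,\omega z)\big).$$

Fix $n\ge1$. Put $t=\omega^n$, $X=1+x$ and $X'=1+tx$, and define $Y,Y',Z,Z'$ likewise. The polynomials $f_n(x)$, $f_n(\omega x)$ and $f_{n+1}(x)$ equal $f_{n-1}(\omega x)$ multiplied by $X$, $X'$ and $XX'$ respectively. With $B=f_{n-1}(\omega x)f_{n-1}(\omega y)f_{n-1}(\omega z)$, the rules above give
$$\begin{aligned}
T_{n+1}&=W(B\,XYZ\,X'Y'Z'),\\
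T_n&=W(B\,XYZ)=\omega W(B\,xyz\,X'Y'Z'),\\
T_{n-1}&=\omega W(B\,xyz),\\
\mathsf hT_n&=W(BR),
\end{aligned}$$
where
$$R=xYZ'(X+yX')+yZX'(Y+zY')+zXY'(Z+xZ').$$
So the recursion follows from the polynomial identity
$$XYZ\,X'Y'Z'=XYZ+xyz\,X'Y'Z'+tR-(1-t)^3xyz.\tag{6}$$

Both sides of (6) are cyclically symmetric and have degree at most $2$ in $x$. On the right side, the coefficients of $x^0$ and $x^2$ are
$$YZ+tyZ(Y+zY')+tzY'Z=YZY'Z',\qquad tY'Z'(yz+Y+z)=tYZY'Z'.$$
These agree with the left side. By symmetry, the difference of the two sides is therefore a constant multiple of $xyz$. Both sides vanish at $x=y=z=-1$, so the constant is zero. ∎

## 3. Covering the spectrum

In Sections 3 and 4, $\alpha$ is irrational. Put
$$N_n=\sum_{k=0}^n|\gamma_k|,\qquad S_n=\prod_{j=1}^n|1-\omega^j|,\qquad \varepsilon_n=\frac{N_n^3}{S_{n-1}}+|1-\omega^n|\,N_n .$$

**Lemma 4.** *For every $n\ge1$, $\sigma(h)$ is covered by at most $n$ intervals of total length at most $(2+4\log 2n)\,\varepsilon_n$.*

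*Proof.* Let $E\in\sigma(h)$.

**Step 1: the identity on $\ell^2(\mathbb Z^2)$.** The unitaries $a=U_1^*$, $b=U_1U_2^*$, $c=U_2$ satisfy (4), and for them $\mathsf h=h$. By (5),
$$|P_n(E)|\le\|P_n(h)\|\le N_n^3.\tag{7}$$

**Step 2: the identity on sequences.** On the space of all sequences $\phi:\mathbb Z\to\mathbb C$, the operators
$$(a\phi)(m)=-\omega^{-m}\phi(m),\qquad (b\phi)(m)=-\omega^m\phi(m-1),\qquad (c\phi)(m)=\phi(m+1)$$
also satisfy (4). For them $\mathsf h$ is the Hermitian tridiagonal matrix
$$(\mathsf h\phi)(m)=(1-\omega^{-m-1})\phi(m+1)+(1-\omega^m)\phi(m-1)-(\omega^m+\omega^{-m})\phi(m).$$
Its off-diagonal entries vanish between the sites $-1$ and $0$, and between no other neighbouring sites. Hence $\mathsf h\phi=E\phi$ has a solution with $\phi(0)=1$ and $\phi(m)=0$ for $m<0$.

Apply (5) to $\phi$, evaluate at $m=0$, and sum over $i$:
$$P_n(E)=\sum_{j,k=0}^n\gamma_j\gamma_k\,f_n(-\omega^{-k})\,(b^jc^k\phi)(0).$$
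The factor $f_n(-\omega^{-k})$ vanishes for $0\le k<n$ and has modulus $S_n$ for $k=n$. Also $|(b^jc^n\phi)(0)|=|\phi(n-j)|$. Isolating the term $j=0$ and using (7), we get
$$|\phi(n)|\le \frac{N_n^3}{S_n}+\sum_{j=1}^n|\gamma_j|\,|\phi(n-j)|.$$
Put $\beta=(1-\omega^{-n})\phi(n)$. Since $\phi(0)=1$, the last inequality has the form
$$|\beta|\le\sum_{m=0}^{n-1}w_m|\phi(m)|,\qquad w_m\ge0,\qquad \sum_m w_m\le\varepsilon_n,\tag{8}$$
with weights $w_m$ that do not depend on $E$.

**Step 3: one Hermitian matrix.** Let $J$ be the submatrix of $\mathsf h$ with indices $0,\dots,n-1$. Let $E_1,\dots,E_n$ be its eigenvalues, with orthonormal eigenvectors $v_1,\dots,v_n$. The vector $u=(\phi(0),\dots,\phi(n-1))$ is nonzero and satisfies
$$(E-J)u=(0,\dots,0,\beta).$$
If $E$ is none of the $E_l$, then $\beta\ne0$ and
$$\phi(m)=\beta\sum_l\frac{v_l(m)\overline{v_l(n-1)}}{E-E_l}\qquad(0\le m<n).$$
Insert this in (8) and divide by $|\beta|$:
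$$1\le G(E):=\sum_l\frac{r_l}{|E-E_l|},\qquad r_l=\sum_m w_m|v_l(m)|\,|v_l(n-1)|.$$
By Cauchy–Schwarz in $l$, we have $\sum_l r_l\le\varepsilon_n$. We have shown that
$$\sigma(h)\subset\Omega:=\{E_1,\dots,E_n\}\cup\{G\ge1\}.$$

**Step 4: the size of $\Omega$.** The function $G$ is convex on each component of $\mathbb R\setminus\{E_1,\dots,E_n\}$, so $\mathbb R\setminus\Omega$ consists of at most $n+1$ intervals. Since $\Omega$ is bounded, it consists of at most $n$ intervals, some possibly points.

Write $\varepsilon=\varepsilon_n$. The points within $\varepsilon/n$ of some $E_l$ have measure at most $2\varepsilon$. At any other point of $\Omega$, the terms of $G$ with $|E-E_l|>2\varepsilon$ contribute at most $1/2$, so
$$\sum_l\frac{r_l}{|E-E_l|}\,\mathbf 1_{\{\varepsilon/n<|E-E_l|\le2\varepsilon\}}\ge\frac12 .$$
The integral of the left side over $\mathbb R$ is at most $2\varepsilon\log 2n$. Hence these other points have measure at most $4\varepsilon\log 2n$. ∎

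## 4. Choosing $n$

At a primitive $q$-th root of unity one would have $N_q=2$ and $S_{q-1}=q$. We show that nearly the same holds at suitable denominators $q$ of $\alpha$. In this section $\|x\|$ is the distance from $x$ to $\mathbb Z$, and $C$ denotes constants depending only on $\alpha$.

**Lemma 5.** *There are infinitely many $q$ with $\|q\alpha\|\le1/q$, $\ N_q\le C\log q$ and $S_{q-1}\ge q/C$.*

*Proof.* Put
$$d_k=\min_{1\le j\le k}\|j\alpha\|,\qquad \kappa_k=\min_{1\le j\le k}j\|j\alpha\|,\qquad K_k=\sum_{j=1}^k\cot\pi j\alpha,\qquad K_0=0.$$
The points $0,\alpha,\dots,k\alpha$ are $d_k$-separated modulo $1$. So $d_k\le1/k$, and the $l$-th of these points on either side of $0$ is at distance at least $ld_k$ from it. Since $|\sin\pi x|\ge2\|x\|$,
$$\sum_{j=1}^k\frac1{|\sin\pi j\alpha|}\le\frac{1+\log k}{d_k},\qquad \sum_{j=1}^k\frac1{\sin^2\pi j\alpha}\le\frac1{d_k^2}.\tag{9}$$

**Cotangent sums.** Choose $m\le k$ with $\|m\alpha\|=d_k$. Then
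$$K_k-K_{k-m}=\sum_{j=1}^{k-m}\big[\cot\pi(j+m)\alpha-\cot\pi j\alpha\big]+\frac12\sum_{j=1}^{m-1}\big[\cot\pi j\alpha+\cot\pi(m-j)\alpha\big]+\cot\pi m\alpha.$$
Each bracket has modulus $|\sin\pi m\alpha|\le\pi d_k$ divided by the product of the absolute sines of its two angles. By Cauchy–Schwarz and (9), each of the two sums has modulus at most $\pi/d_k$. The last term has modulus at most $1/(2d_k)$. Thus $|K_k-K_{k-m}|\le6/d_k\le6m/\kappa_k$. Since $\kappa_k$ is nonincreasing, induction gives
$$|K_k|\le6k/\kappa_k.$$

**The choice of $q$.** There are infinitely many $q\ge2$ with $\|q\alpha\|<d_{q-1}$ and $q\|q\alpha\|\le C\kappa_q$. Indeed, if $\kappa_k\to0$, take any $q$ with $\kappa_q<\kappa_{q-1}$. Otherwise take any $q$ with $d_q<d_{q-1}$, and use $qd_q\le1$.

For such $q$, write $q\alpha=p+\eta$ with $p\in\mathbb Z$ and $|\eta|=d_q\le1/q$. The integers $p$ and $q$ are coprime, since a common factor would give $d_{q-1}<|\eta|$. Moreover,
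$$|\eta|<\|j\alpha\|\quad(1\le j<q),\qquad |\eta K_k|\le C\quad(0\le k\le q).\tag{10}$$

**The two products.** The function $\log|\sin\pi x|$ is concave between consecutive integers, so
$$|\sin\pi(x-y)|\le|\sin\pi x|\,e^{-\pi y\cot\pi x}\qquad\text{if }|y|<\|x\|.\tag{11}$$

Comparing coefficients in $(1+x)f_q(\omega x)=(1+\omega^qx)f_q(x)$ gives $(1-\omega^k)\gamma_k=(\omega^{k-1}-\omega^q)\gamma_{k-1}$. Hence, for $1\le k\le q$, (11) yields
$$|\gamma_k|=\frac{|\sin\pi\eta|}{|\sin\pi k\alpha|}\prod_{j=1}^{k-1}\frac{|\sin\pi(j\alpha-\eta)|}{|\sin\pi j\alpha|}\le\frac{\pi d_q}{|\sin\pi k\alpha|}\,e^{-\pi\eta K_{k-1}}.$$
By (9) and (10), $N_q\le C\log q$.

Finally, $jp/q=j\alpha-j\eta/q$, so (11) also gives
$$q=\prod_{j=1}^{q-1}|2\sin(\pi jp/q)|\le S_{q-1}\exp\Big(-\frac{\pi\eta}q\sum_{j=1}^{q-1}j\cot\pi j\alpha\Big).$$
The last sum equals $\sum_{k=0}^{q-2}(K_{q-1}-K_k)$. By (10) the exponent is bounded, and so $S_{q-1}\ge q/C$. ∎

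**Proof of Theorem 2.** For $q$ as in Lemma 5 we have $|1-\omega^q|\le2\pi/q$, and hence $\varepsilon_q\le C(\log q)^3/q$. Lemma 4 gives the required intervals $I_1,\dots,I_q$. For $1/2<s<1$, Hölder's inequality gives
$$\sum_l|I_l|^s\le q^{1-s}\big(C(\log q)^4/q\big)^s\longrightarrow0 .$$
So $\dim_H\sigma(h)\le1/2$. ∎

## 5. Proof of Theorem 1

Now $\Phi$ is arbitrary. On $\mathcal K\oplus\mathcal K$ let
$$Q=\frac13\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad\text{so that}\qquad 9Q^2=MM^*\oplus M^*M,\qquad \|Q\|\le1.$$

For real $\lambda$, let $s=s_\lambda$ solve $\tau s=\lambda s$ with $s(0)=0$ and $s'(0)=1$. Then $D=\{\lambda:s_\lambda(1)=0\}$, a set with no finite accumulation point. Put $\Delta(\lambda)=s_\lambda'(1)$. Because $V$ is symmetric, $\Delta$ is half the trace of the monodromy matrix of Hill's equation with potential $V$. We use the following classical fact (see [BES]).

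> The function $\Delta$ is real analytic. The set $\Delta^{-1}([-1,1])$ is the union of a sequence of compact intervals tending to $+\infty$, and $\Delta$ maps each of them homeomorphically onto $[-1,1]$.

The proof rests on four short observations.

**(a) $Q$ has no eigenvalues.** We use the counting argument of [DS]. Let $\Pi$ be the orthogonal projection onto $\ker(MM^*-\mu)$ or $\ker(M^*M-\mu)$, for some $\mu\in\mathbb R$. It suffices to show that $\Pi=0$.

The unitaries sending $g$ to $g(m,n-1)$ and to $\omega^ng(m-1,n)$ commute with $U_1$ and $U_2$, hence with $\Pi$. So all diagonal entries of $\Pi$ equal one number $\theta\ge0$.

The eigenvalue equation at a site $v$ involves only $v$ and the sites $v\pm(1,0)$, $v\pm(0,1)$, $v\pm(1,-1)$. These six sites enter with coefficients of modulus one. So the equation determines the value at $v+(1,0)$ from lexicographically earlier values. On the box $\{1,\dots,L\}^2$, a solution is therefore determined by its values at the at most $4L$ sites with $m\le2$ or $n\in\{1,L\}$. If $\chi$ is the indicator of the box, then
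$$\theta L^2=\operatorname{tr}(\chi\Pi\chi)\le\operatorname{rank}(\chi\Pi)\le4L.$$
Letting $L\to\infty$ gives $\theta=0$, so $\Pi=0$.

**(b) If $\alpha\notin\mathbb Z$, then $\|Q\|<1$.** We have
$$\|Mg\|^2=9\|g\|^2-\sum_{i<j}\|U_ig-U_jg\|^2.$$
If $\|M\|=3$, there are therefore unit vectors $g_k$ with $U_1g_k-g_k\to0$ and $U_2g_k-g_k\to0$. Applying $U_2U_1=\omega U_1U_2$ to them gives $\omega=1$.

**(c) If $\lambda\in D$, then $|\Delta(\lambda)|=1$ and $\ker(H-\lambda)$ is infinite-dimensional.** By symmetry of $V$ we have $s(1-x)=-\Delta(\lambda)s(x)$, so $|\Delta(\lambda)|=1$.

Take $u_j(x)=s(x)\xi_j$, with $\xi_0,\xi_1,\xi_2\in\mathcal K$ supported in an $L\times L$ box. Then $\tau u=\lambda u$, and (1) holds with $g=\tilde g=0$. Condition (2) reads $\sum_j\xi_j=\sum_jU_j^*\xi_j=0$. These are at most $L^2+(L+1)^2$ linear equations in $3L^2$ unknowns. The dimension of the solution space tends to infinity with $L$.

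**(d) If $\lambda\in\mathbb R\setminus D$, then $H-\lambda$ is injective (respectively, surjective) if and only if $Q-\Delta(\lambda)$ is.** Let $\mathcal D_0$ be the space of $\mathcal H^2$ triples vanishing at both endpoints. Since $\lambda\notin D$, the map $\tau-\lambda$ is a bijection from $\mathcal D_0$ onto $L^2((0,1);\mathcal K)^3$.

The $\mathcal H^2$ triples satisfying (1) are parametrized uniquely by
$$u_j(x)=w_j(x)+\frac{s(1-x)\,g+s(x)\,U_j\tilde g}{s(1)},\qquad w\in\mathcal D_0,\quad g,\tilde g\in\mathcal K.$$
Here $(\tau-\lambda)u=(\tau-\lambda)w$. Differentiating at the endpoints turns (2) into
$$\big(Q-\Delta(\lambda)\big)\begin{pmatrix}g\\ \tilde g\end{pmatrix}=\frac{s(1)}3\begin{pmatrix}-\sum_jw_j'(0)\\ \sum_jU_j^*w_j'(1)\end{pmatrix}.\tag{12}$$
So, for each $w\in\mathcal D_0$, the solutions $u$ of $(H-\lambda)u=(\tau-\lambda)w$ correspond bijectively to the solutions of (12).

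Taking $w=0$ proves the claim on injectivity. The claim on surjectivity follows because the right side of (12) takes every value in $\mathcal K\oplus\mathcal K$. To see this, take $w_1=w_2=0$ and $w_0=x(1-x)^2\xi+x^2(1-x)\tilde\xi$ with $\xi,\tilde\xi\in\mathcal K$.

**Conclusion.** Let $\Sigma=\Delta^{-1}(\sigma(Q))\subset\mathbb R$. By (a), the nonempty compact set $\sigma(Q)\subset[-1,1]$ has no isolated points. By the band structure, $\Sigma$ is a locally finite union of homeomorphic copies of $\sigma(Q)$. So $\Sigma$ is closed and nonempty, and has no isolated points.

By (a), (c) and (d), we have $\sigma(H)=\Sigma\cup D$ and $\sigma_p(H)=D$, and every eigenvalue has infinite multiplicity. This proves items 1 and 2.

The continuous subspace of $H$ is thus its spectral subspace for the open set $\mathbb R\setminus D$. Hence
$$\sigma_{\rm cont}(H)=\overline{\Sigma\setminus D}=\Sigma.$$
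If $\alpha\notin\mathbb Z$, then $|\Delta|<1$ on $\Sigma$ by (b), while $|\Delta|=1$ on $D$ by (c). This proves item 4.

Suppose $\alpha$ is rational. Then $Q$ is periodic, and the Fourier transform turns it into multiplication by a continuous Hermitian matrix function on a torus. So $\sigma(Q)$ is the union of the ranges of finitely many continuous eigenvalue functions, which are compact intervals. Therefore $\Sigma$ is a locally finite union of compact intervals, and it has no isolated points. Its components form a countable family of disjoint nondegenerate intervals. This proves the rational case of item 3.

Suppose $\alpha$ is irrational. The spectra of $MM^*$ and $M^*M$ agree away from $0$, so the function $9\Delta^2-3$ maps $\Sigma$ into $\sigma(h)\cup\{-3\}$. This function is real analytic and nonconstant. Outside its countable set of critical points, $\mathbb R$ is a countable union of intervals on which it is bi-Lipschitz. Theorem 2 therefore gives $\dim_H\Sigma\le1/2$. Since $D$ is countable, item 5 follows.

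In particular $\Sigma$ has Lebesgue measure zero, and being closed it is nowhere dense. So $\Sigma$ is a Cantor set of measure zero, which completes item 3. ∎
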